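\documentclass[aps, prd, twocolumn, notitlepage, nofootinbib]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\nn}{\nonumber}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}

\title{Nonperturbative Bounds on Gravitational Lensing\\ by Black Holes in Einsteinian Cubic Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how far Einsteinian cubic gravity (ECG) can move the images formed by a static, spherically symmetric black hole, without approximating the metric or expanding in the coupling $\lambda$. For every mass $M$ and every $\lambda>0$, images of all orders lie farther out than in general relativity, and the delays between them are longer. The impact parameter of an image grows by less than $\min\{6\lambda^{1/4},5\lambda/4M^3\}$, which is optimal up to a constant factor. These results extend to generalized quasi-topological gravities of any order. We also obtain the weak field shift in ECG with an explicit error that is uniform in $M$ and $\lambda$. The milliarcsecond deviations previously reported for cubic and quartic gravity are excluded: in the configuration studied for ECG, the Einstein ring of Sgr A* moves by less than $10^{-29}$ arcseconds.
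\end{abstract}

\maketitle

\section{Introduction}

The bending of light has served as a test of general relativity (GR) since the eclipse of 1919~\cite{Dyson}. Near a black hole the bending angle is unbounded~\cite{Darwin}, so a source has two infinite sequences of relativistic images in addition to its primary and secondary images~\cite{Ellis}. All of them are described by an exact lens equation~\cite{Perlick}, and the relativistic ones also by a strong deflection expansion~\cite{Bozza}. These methods take the metric as input. When the metric is known only approximately, as is usual beyond GR, a small physical effect can be hard to tell from a small computational error.

Here we address this problem for Einsteinian cubic gravity (ECG)~\cite{Pablo1}. In four dimensions, and with the normalization of~\cite{HPM}, its Lagrangian density is
\be
\mathcal{L}=\frac{1}{16\pi}\left[R-\frac{\lambda}{6}\mathcal{P}\right],
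\ee
where
\begin{align}
\mathcal{P}={}&12R_{\mu}{}^{\rho}{}_{\nu}{}^{\sigma}R_{\rho}{}^{\gamma}{}_{\sigma}{}^{\delta}R_{\gamma}{}^{\mu}{}_{\delta}{}^{\nu}+R_{\mu\nu}^{\rho\sigma}R_{\rho\sigma}^{\gamma\delta}R_{\gamma\delta}^{\mu\nu}\nn\\
&-12R_{\mu\nu\rho\sigma}R^{\mu\rho}R^{\nu\sigma}+8R_\mu^\nu R_\nu^\rho R_\rho^\mu .
\end{align}
ECG is the lowest member of a family of generalized quasi-topological gravities~\cite{GQT,Pablo3} whose spherical black holes depend on one coupling $\lambda_n$ at each order $n\ge3$ in the curvature, with $\lambda_3=\lambda$. These black holes have been constructed numerically~\cite{Mann1,Pablo2,Pablo3} and approximated by continued fractions~\cite{HPM}, but no closed form is known.

Using a continued fraction, Hennigar, Poshteh and Mann found that ECG enlarges the black hole shadow~\cite{HPM}; slow rotation was included in~\cite{Adair}. Poshteh and Mann~\cite{PM} then computed the images of supermassive lenses. They reported that primary and secondary images move inward by amounts of order a milliarcsecond and that the delay between them shortens. Khodabakhshi and Mann reported similar deviations in the quartic theory~\cite{KM}.

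Other studies of cubic terms are perturbative, working with either scattering amplitudes~\cite{BT,EM} or a corrected metric~\cite{Niz,Kanai}. In particular, at first order in $\lambda$ the correction to the bending angle falls as the inverse sixth power of the impact parameter~\cite{Niz}. This is hard to reconcile with~\cite{PM}, but it does not control the exact solution, because $\lambda$ multiplies the highest derivative in the field equation. We shall see that the first order formula can fail badly even along a ray on which it predicts a tiny correction. To our knowledge, no bound on the image shifts of the exact solution has been given.

Our main result is such a bound. Let $J$ and $\bar J$ be the impact parameters of the same image in ECG and in GR, for equal lens mass and the same source and observer. Then for all $M>0$, all $\lambda>0$ and images of every order,
\be\label{main}
0<J-\bar J<\min\left\{6\lambda^{1/4},\ \frac{5\lambda}{4M^3}\right\}.
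\ee
The right-hand side is optimal up to a constant factor. We prove a corresponding bound for differential time delays, and extend both to the whole family with $\lambda_n\ge0$. For $\bar J\gg\max(M,\lambda^{1/4})$ we show that the shift at fixed bending angle is $315\pi\lambda M/32\bar J^4$, with an explicit error. It follows that the shifts of primary and secondary images reported in~\cite{PM} have the wrong sign and are too large by more than twenty orders of magnitude.

Our tools are the classical maximum principle~\cite{PW} and Sturm comparison. They become applicable because the field equation can be written as a second order equation for precisely the function that bends light rays.

In Sec.~\ref{sec:bh} we derive this equation and use it to estimate the exact metric. In Sec.~\ref{sec:lens} we convert the estimates into bounds on image positions and time delays. These are applied to Sgr A* and other black holes in Sec.~\ref{sec:smbh}, and Sec.~\ref{sec:con} contains our conclusions. We set $G=c=1$.

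\section{Black hole solution in Einsteinian Cubic Gravity}
\label{sec:bh}

For the line element
\be
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2
\ee
the field equations of the family reduce to~\cite{Pablo3}
\begin{align}\label{feq}
r(1-f)-\sum_{n=3}^{N}\lambda_n\Big(\frac{f'}{r}\Big)^{n-3}\bigg[\frac{f'^3}{n}+\frac{(n-3)f+2}{(n-1)r}f'^2&\nn\\
-\frac{2}{r^2}f(f-1)f'-\frac{ff''}{r}\big(rf'-2(f-1)\big)\bigg]=2M,&
\end{align}
where a prime denotes $d/dr$ and $M>0$ is the mass. ECG is the case $N=3$. We take all $\lambda_n\ge0$, not all zero, and define a length $L$ by
\be\label{L}
\sum_n\lambda_nL^{2-2n}=1 .
\ee
In ECG, $L=\lambda^{1/4}$.

By a black hole we mean a solution that is $C^3$ on $[r_+,\infty)$ for some $r_+>0$, vanishes at $r_+$, is positive for $r>r_+$, and is asymptotically flat:
\be\label{af}
1-f=O(r^{-1}),\quad f'=O(r^{-2}),\quad f''=O(r^{-3}).
\ee
For $N>3$ we also assume $f'>0$ on $[r_+,\infty)$; in ECG this will be derived. These conditions describe the solutions constructed numerically in~\cite{Pablo2,Pablo3,HPM}. Our results hold for every solution that satisfies them, and we do not address existence or uniqueness.

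\step{Reformulation.} Define
\be
A=\frac{f'}{r},\quad \psi=\frac{1-f}{r^2},\quad q=\frac{r^2}{2}(A+2\psi),
\ee
so that
\be\label{kin}
\psi'=-\frac{2q}{r^3},\qquad q'=\frac{r^2}{2}A' .
\ee
The Schwarzschild metric has $q=3M/r$. We measure the departure from it by the length
\be
\ell=r-\frac{3M}{q}.
\ee
By \eqref{feq} and \eqref{af}, $g=f-1+2M/r$ obeys $g=O(r^{-6})$ and $g''=O(r^{-3})$. Taylor's formula with a step proportional to $r^{-3/2}$ gives $g'=O(r^{-9/2})$. Hence $q=3M/r+O(r^{-7/2})$, and $\ell\to0$ at infinity.

Now introduce the polynomials
\begin{gather}
\chi=\sum_n\lambda_nA^{n-3},\qquad X=\sum_n\frac{2\lambda_n}{n-1}A^{n-1},\nn\\
Z=\sum_n\frac{\lambda_n}{n}A^n,
\end{gather}
whose derivatives with respect to $A$ obey $X_A=2A\chi$ and $Z_A=A^2\chi$. The square bracket in \eqref{feq} equals $r^3[A^3/n+2\psi A^2/(n-1)]-4fqq'/r^2$. The field equation is therefore
\be\label{I}
\psi(1-X)-Z+2fS=\frac{2M}{r^3},\qquad S=\frac{\chi\,(q^2)'}{r^5}.
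\ee
When we differentiate it, the term $2f'S$ cancels against $-\psi X'-Z'=-2rAS$, leaving
\be\label{II}
r^3fS'=(1-X)q-\frac{3M}{r}.
\ee
Eliminating $M$ between \eqref{I} and \eqref{II} gives
\be\label{III}
f\,(r^3S)'=\frac{r^2}{2}H,
\ee
where
\begin{align}\label{H}
H&=(1-X)(A-\psi)+3Z\nn\\
&=A-(1-X)\psi+(3Z-AX).
\end{align}
The combination $3Z-AX$ vanishes in ECG, and is nonnegative for any $N$ when $A\ge0$. We shall also need
\be\label{Hp}
H'=(1-X)\Big(A'+\frac{2q}{r^3}\Big)+\frac{2\chi Aq}{r^2}A' .
\ee

\step{Monotonicity of $q$.} Let $(r_*,\infty)$, with $r_*\ge r_+$, be the maximal interval extending to infinity on which $q>0$. On it $S$, $q'$ and $A'$ have the same sign. By \eqref{kin}, $\psi>0$ for $r\ge r_*$.

We first show that no point $r_1\ge r_*$ has
\be\label{bad}
q>0,\quad A>0,\quad S\ge0,\quad H\ge0 .
\ee
Wherever \eqref{bad} holds with $H=0$, Eq.~\eqref{H} forces $X<1$, and then $H'>0$ by \eqref{Hp}. So $H$ would be positive just beyond $r_1$. As long as it stays positive, \eqref{III} makes $S$ positive and $A$ increasing. At a first subsequent zero of $H$ we would again have $H'>0$, which is impossible. Thus $A$ would increase forever, contradicting $A\to0$.

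Next, $S<0$ just beyond $r_*$. If $r_*>r_+$, then $q=S=0$ at $r_*$, and \eqref{II} gives $S'<0$ there. If $r_*=r_+$, then $A\ge0$ and $q\ge1$ at $r_*$, and \eqref{III} gives $H=0$. This excludes $A=0$, and since \eqref{bad} is impossible, $S(r_+)<0$.

Suppose that $S$ had a first zero beyond $r_*$. There $S'\ge0$, so $X<1$ by \eqref{II} and $H\ge0$ by \eqref{III}. Also $A>0$: in ECG because $A=H+(1-X)\psi$, and otherwise by assumption. This is \eqref{bad} again. Hence $S<0$ on $(r_*,\infty)$. Then $q$ is decreasing, so $q(r_*)>0$ and $r_*=r_+$.

It follows that $A$ decreases to zero and is positive. At the horizon, $H=0$ implies $X<1$ and $A<\psi=1/r_+^2$, so $1<q(r_+)<3/2$. We have shown that on $[r_+,\infty)$
\be\label{mono}
q'<0,\quad A>0,\quad 0<X<1,\quad 0<q<\tfrac32 .
\ee

\step{Comparison with Schwarzschild.} Written out, Eq.~\eqref{II} is
\be\label{master}
\frac{q\ell}{r}=Xq+f\bigg[\frac{\chi}{r^2}\Big((q^2)''-\frac{5(q^2)'}{r}\Big)+\frac{4\chi_Aqq'^2}{r^4}\bigg].
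\ee
With $w=(rq/3M)^2$ we have
\begin{gather}
(q^2)''-\frac{5(q^2)'}{r}=\frac{9M^2}{r^4}\,\cN w,\nn\\
\cN=r^2\partial_r^2-9r\partial_r+16 .\label{N}
\end{gather}
The conditions $w>1$ and $\ell>0$ are equivalent. They hold at the horizon by \eqref{master}, and $w\to1$ at infinity. If they failed anywhere, $w$ would have an interior minimum with $w\le1$. But there $\cN w>0$, and \eqref{master} gives $\ell>0$. Hence $\ell>0$ everywhere. Integrating \eqref{kin} then gives $\psi>2M/r^3$, so
\be\label{lower}
q>\frac{3M}{r},\quad f<1-\frac{2M}{r},\quad A<\frac{2q}{r^2}-\frac{4M}{r^3}.
\ee

\step{A bound independent of the mass.} We next prove
\be\label{ella}
\ell<L\,(5.4-2\sqrt q).
\ee
Choose units with $L=1$. The function $\sigma=\ell+2\sqrt q$ is positive and vanishes at infinity, so it has a maximum. Suppose that $\sigma\ge5.4$ there. Since $q<3/2$, this implies $r>\ell>2.95$.

If the maximum is interior, regard $r=3M/q-2\sqrt q+\sigma$ as a function of $q$, with $\sigma_q=0$ and $\sigma_{qq}\le0$. Putting $a=3M/q^2$ and $h=q^{-1/2}$, we have $r_q=-(a+h)$ and $qr_{qq}\le2a+h/2$. Therefore $|q'|\le\sqrt q$ and
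\be
(q^2)''=\frac{2}{r_q^2}-\frac{2qr_{qq}}{r_q^3}\le\frac{6a+3h}{(a+h)^3}\le\frac{3}{h^2}=3q .
\ee
Insert these in \eqref{master}, multiply by $r^2/q$, and use $f<1$ and $A<2q/r^2$. The result is
\be\label{touch}
r\ell\le\sum_n\lambda_n\Big(\frac{2q}{r^2}\Big)^{n-3}\Big[\frac{4q^2}{r^2}+3+\frac{10\sqrt q}{r}+2(n-3)\Big].
\ee
This also holds if the maximum is at the horizon, where $f=0$ removes the derivative terms.

The left-hand side of \eqref{touch} exceeds $8.7$. On the right, $2q/r^2<0.35$, and the first three terms in the bracket add up to less than $8.2$. Since $0.35^k(8.2+2k)\le8.2$ for all integers $k\ge0$, the right-hand side is less than $8.2\sum_n\lambda_n=8.2$. This contradiction proves \eqref{ella}.

\step{A bound linear in the couplings.} Now choose units with $2M=1$ and consider the maximum of $\ell$ itself. Put $\rho=3M/q=r-\ell$, which exceeds 1, and $\eta=1/r\in(0,1)$. By \eqref{lower}, $f<1-\eta$ and $A<\eta^2(3-2\eta)\le1$.

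At an interior maximum $\rho'=1$ and $\rho''\ge0$, so $q'=-q/\rho$ and $(q^2)''\le6q^2/\rho^2$. Multiplying \eqref{master} by $r/q$ gives
\begin{align}
\ell\le\sum_n\lambda_n\Big[&\eta^3(3-2\eta)^2+(1-\eta)(9\eta+15\eta^2)\nn\\
&+9(n-3)\eta^3(1-\eta)\Big],
\end{align}
which again also holds for a maximum at the horizon. The first term is less than $1.05$, and $\eta^k(1-\eta)$ is at most $1/4$, $4/27$ and $27/256$ for $k=1,2,3$. Restoring $M$, we find that everywhere
\be\label{ellb}
\ell<\sum_n\big[5.53+0.95(n-3)\big]\frac{\lambda_n}{(2M)^{2n-3}} .
\ee

\step{The far zone in ECG.} For $N=3$ we can be much more precise at large radius. Define
\be
r_w=2M+6\lambda^{1/4},\quad y=\frac{r_w}{r},\quad \epsilon=\frac{\lambda M}{r^5}.
\ee
The inequality of the arithmetic and geometric means gives $r_w^5\ge5^5\cdot2\,(3/2)^4\lambda M$, so for all $M$ and $\lambda$
\be\label{small}
\epsilon<\frac{y^5}{3\times10^4}.
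\ee
Let $v=rq/3M-1=\ell/(r-\ell)$ and $z=w-1=2v+v^2$. Both are positive and vanish at infinity. Equation \eqref{master} becomes
\be\label{veq}
v=\lambda A^2(1+v)+3\epsilon f\,(16+\cN z),
\ee
and we note that $\cN r^{-k}=(k+2)(k+8)r^{-k}$. Because $\ell<6\lambda^{1/4}$, integrating \eqref{kin} gives
\be\label{flow}
1-f<\frac{2M}{r-6\lambda^{1/4}}\le y\qquad(r\ge r_w).
\ee

For a lower bound, take $z_-=96\epsilon(1-2y)$ on $r\ge2r_w$. It vanishes at both ends of this interval. If $z_--z$ were positive somewhere, it would have an interior positive maximum, at which
\be
\cN z\ge(\cN-16)z_-=96\epsilon(75-192y)\ge-2016\epsilon .
\ee
Then \eqref{small}--\eqref{flow} would give
\be
v\ge48\epsilon(1-y)(1-126\epsilon)>\frac{z_-}{2}>\frac z2>v,
\ee
which is absurd. Hence $z\ge z_-$.

For an upper bound, take $r\ge3r_w$, where $v<1/2$ and $z<5/4$. By \eqref{lower}, $A<5M/r^3$, and so $\lambda A^2(1+v)<38\epsilon M/r<48\epsilon(1-f)$. Thus
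\be\label{vup}
v<48\epsilon+3\epsilon f\,\cN z .
\ee
Define
\begin{gather}
z_+=96\epsilon\Big(1+\frac y2\Big),\qquad E=\frac54(3y)^p,\nn\\
p+5=\frac{1}{3\sqrt{\epsilon(3r_w)}}>900 .
\end{gather}
These satisfy $z_+\le112\epsilon$, $\cN z_+\le112z_+$ and $3\epsilon\,\cN E\le E/3$.

The difference $d=z-z_+-E$ is negative at $3r_w$ and vanishes at infinity. At a positive maximum of $d$ we would have $\cN d\le16d$, and \eqref{vup} would give
\be
v<48\epsilon+336\epsilon z_++\frac E3+48\epsilon d .
\ee
On the other hand, $v=\sqrt{1+z}-1$ has slope at least $1/3$ for $z\le5/4$, so
\be
v\ge\frac{z_+}{2}-\frac{z_+^2}{8}+\frac{E+d}{3}.
\ee
Together these require $24\epsilon y<z_+^2/8+336\epsilon z_+\le39200\epsilon^2$, contrary to \eqref{small}. Hence $z\le z_++E$.

For $r\ge6r_w$ we have $E\le\frac54\,2^{6-p}(3y)^6$, which is less than $48\epsilon y=16(3y)^6/[9(p+5)^2]$. Using $v=z/(2+v)$ and \eqref{small}, we conclude that
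\be\label{far}
1-3y\le\frac{v}{48\epsilon}\le1+y\qquad(r\ge6r_w).
\ee

\section{Black hole lensing}
\label{sec:lens}

We now turn to null geodesics, with general $N$ until stated otherwise. A ray with impact parameter $J$ obeys $(du/d\phi)^2=J^{-2}-V$, where $u=1/r$ and $V=u^2f=u^2-\psi$. By \eqref{kin},
\be\label{orbit}
\frac{dV}{du}=2u(1-q),\qquad \frac{d^2u}{d\phi^2}+(1-q)u=0 .
\ee
Thus $q$ alone determines the bending. Since $q$ decreases from $q(r_+)>1$ to zero, there is exactly one photon sphere, at $q=1$. We write $J_c$ for its impact parameter, which is the radius of the shadow.

A ray arriving from infinity with $J>J_c$ turns at a radius $r_0$ that increases with $J$. Define the average
\be
\langle F\rangle_x=\frac{1}{1-x^2}\int_x^12sF(s)\,ds .
\ee
Integrating the first of Eqs.~\eqref{orbit}, we can write the deflection angle as
\be\label{alpha}
\hat\alpha=2\int_0^1\frac{dx}{\sqrt{1-x^2}\sqrt{1-\langle q(r_0/s)\rangle_x}}-\pi .
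\ee
By \eqref{mono}, $\hat\alpha$ is strictly decreasing in $J$. It diverges as $J\to J_c$ and vanishes as $J\to\infty$. The angle swept between the turning point and a radius $r\le\infty$ is
\be
\varphi(J,r)=\frac{\pi+\hat\alpha}{2}-\int_0^{1/r}\frac{du}{\sqrt{J^{-2}-V}},
\ee
which decreases strictly with $J$ and increases with $r$.

By an image we mean a ray that has its turning point between the source, at $r_s$, and the observer, at $r_o$. The exact lens equation~\cite{Perlick} is then
\be\label{lens}
\varphi(J,r_s)+\varphi(J,r_o)=\Phi,\quad \Phi=(2k+1)\pi\mp\delta .
\ee
Here $\delta$ is the angle, at the lens, between the source and the optical axis. The primary and secondary images have $k=0$, and the relativistic images have $k\ge1$.

For each $\Phi$ there is at most one solution. There is exactly one if $r_m=\min(r_s,r_o)$ lies outside the photon sphere and $\Phi\ge\frac\pi2[1-q(r_m)]^{-1/2}$, since by \eqref{alpha} the ray turning at $r_m$ sweeps no more than this angle. The usual lensing configurations are therefore covered for every $k$.

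A bar will denote the Schwarzschild black hole of mass $M$. We compare $J$ with $\bar J$ for any $(r_s,r_o,\Phi)$ at which both exist. The case $r_s=r_o=\infty$ compares rays with equal deflection angles.

\step{Comparing two lenses.} Let $q_1<q_2$ for $0<u<U$, with $q_2$ increasing in $u$ and $q_2(U)<1$. Suppose that ray 2, with impact parameter $J$, turns at $u=U$. Since $V_1>V_2$, ray 1 with the same $J$ turns at a smaller $u$. We claim that
\be\label{sturm}
\varphi_1(J,r)<\varphi_2(J,r)
\ee
at every radius reached by ray 1.

Start both rays from $u=0$ at $\phi=0$, and let them turn at $\phi_1$ and $\phi_2$. Because $V_1>V_2$, ray 1 reaches each value of $u$ no earlier than ray 2. So $u_1\le u_2$ until one of them turns. On that interval the Wronskian $W=u_1\,du_2/d\phi-u_2\,du_1/d\phi$ starts from zero and obeys
\be
\frac{dW}{d\phi}=u_1u_2\,[q_2(u_2)-q_1(u_1)]>0 .
\ee
If $\phi_2\le\phi_1$ we would have $W(\phi_2)=-u_2\,du_1/d\phi\le0$. Hence $\phi_1<\phi_2$. Ray 1 reaches $r$ no earlier and turns sooner, which is \eqref{sturm}.

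\step{Image positions.} First take $q_1=3M/r$ and $q_2=q$, as \eqref{lower} allows. If $J\le\bar J$, then for $r=r_s,r_o$
\be
\bar\varphi(\bar J,r)\le\bar\varphi(J,r)<\varphi(J,r),
\ee
in conflict with \eqref{lens}. Therefore $J>\bar J$.

Next suppose that, for some $\kappa>1$,
\be\label{crit}
q<\frac{3\kappa M}{r}\quad\text{at all exterior points with }r>\kappa\bar r_0 .
\ee
Since $\bar r_0>3M$ and $q(r_+)>1$, this forces $r_+\le\kappa\bar r_0$. Take $q_1=q$ and $q_2=3\kappa M/r$ with impact parameter $\kappa\bar J$. Ray 2 is then the Schwarzschild ray enlarged by the factor $\kappa$. If $J\ge\kappa\bar J$, then for $r=r_s,r_o$
\be
\varphi(J,r)\le\varphi(\kappa\bar J,r)<\bar\varphi(\bar J,r/\kappa)\le\bar\varphi(\bar J,r),
\ee
again in conflict with \eqref{lens}. Thus \eqref{crit} implies $J<\kappa\bar J$.

Both \eqref{ella} and \eqref{ellb} have the form $\ell<\ell_*(q)$, where $3M/q+\ell_*(q)$ decreases and $q\ell_*(q)$ increases on $0<q<3/2$. Let $q_0=3M/\bar r_0<1$ and choose $\kappa=1+\ell_*(q_0)/\bar r_0$. For $r>\kappa\bar r_0$ we have
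\be
\frac{3M}{q}+\ell_*(q)>r>\frac{3M}{q_0}+\ell_*(q_0),
\ee
so $q<q_0$. Then $rq=3M+q\ell<3M+q_0\ell_*(q_0)=3\kappa M$, which is \eqref{crit}. As $\bar J=\bar r_0(1-2q_0/3)^{-1/2}$, we obtain
\be
J-\bar J<\frac{\ell_*(q_0)}{\sqrt{1-2q_0/3}} .
\ee
For \eqref{ellb} this is less than $\sqrt3\,\ell_*$. For \eqref{ella} we use $5.4-2x\le6\sqrt{1-2x^2/3}$, which holds at $x=0$ and $x=1$, and in between by concavity.

We have now proved our main result. \emph{For every black hole, and for every source, observer and image order,}
\be\label{thm}
0<J-\bar J<B\equiv\min\bigg\{6L,\ \sum_n\frac{2(n+2)\lambda_n}{(2M)^{2n-3}}\bigg\}.
\ee
For $N=3$ this is Eq.~\eqref{main}.

The same bounds hold for the approximate lens equation of Virbhadra and Ellis~\cite{Ellis}, which was used in~\cite{PM,KM}. For a given image it has the form $\hat\alpha(J)=F(J)$, with $F$ increasing and independent of the couplings. Its solution therefore lies between $\bar J$ and the impact parameter at which $\hat\alpha=F(\bar J)$. The latter obeys our bounds with $r_s=r_o=\infty$.

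\step{Optimality.} As $\Phi\to\infty$, $J-\bar J$ tends to $J_c-3\sqrt3M$. On the photon sphere $A=2/J_c^2$ and $\psi=u^2-J_c^{-2}$. Since $S<0$ and $Z>0$, Eq.~\eqref{I} gives
\be
\frac{1}{J_c^2}<u^2-\frac{2Mu^3}{1-X}\le\frac{(1-X)^2}{27M^2},
\ee
where the last step maximizes the cubic in $u$. Thus $J_c(1-X)>3\sqrt3M$, or
\be\label{shadow}
J_c-3\sqrt3M>\sum_n\frac{2^n}{n-1}\frac{\lambda_n}{J_c^{2n-3}} .
\ee
Let $m=\max(M,L)$ and $\Sigma=\sum_n\lambda_nm^{3-2n}$; note that $\Sigma=L$ when $m=L$. By \eqref{thm}, $J_c<12m$, and we obtain
\be\label{opt}
c_N\Sigma<\sup\,(J-\bar J)\le B\le6\Sigma,
\ee
where the supremum is over images and $c_N>0$ depends only on $N$. So $B$ is optimal up to a constant factor, uniformly in the mass and the couplings.

In ECG one may take $c_3=1/36$. Indeed, $J_c-3\sqrt3M\le\lambda/36m^3$ would imply $J_c<5.23m$, and the right-hand side of \eqref{shadow} would then exceed $\lambda/36m^3$. Equation \eqref{shadow} also shows that in ECG, whatever the mass,
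\be\label{floor}
J_c>\sqrt2\,\lambda^{1/4}.
\ee

\step{Time delays.} The coordinate travel time along an image is $\tau=J\Phi+I(J)$, with
\be
I(J)=\left[\int_{r_0}^{r_s}+\int_{r_0}^{r_o}\right]\frac{dr}{f}\sqrt{1-\frac{J^2f}{r^2}} .
\ee
The integrand vanishes at $r_0$, so $dI/dJ=-\Phi$. This gives the familiar Hamilton--Jacobi relation $d\tau=J\,d\Phi$ at fixed $r_s$ and $r_o$. The differential time delay $t_d$ between two images with $\Phi_1<\Phi_2$ therefore satisfies
\be\label{tdint}
t_d-\bar t_d=\int_{\Phi_1}^{\Phi_2}(J-\bar J)\,d\Phi ,
\ee
and \eqref{thm} yields
\be\label{td}
0<t_d-\bar t_d<B\,(\Phi_2-\Phi_1).
\ee

\step{Weakly deflected images in ECG.} From now on $N=3$, and $y$ and $\epsilon$ are evaluated at $\bar r_0$. Assume $y\le1/10$. By \eqref{far}, condition \eqref{crit} holds with $\kappa=1+48\epsilon(1+y)$. For any source and observer, then,
\be\label{weakup}
0<J-\bar J<48(1+y)\frac{\lambda M\bar J}{\bar r_0^{\,5}} .
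\ee

For equal deflection angles we can find the exact coefficient. Write $r_0=(1+\gamma)\bar r_0$, so that
\be\label{dq}
q(r_0/s)-\frac{3Ms}{\bar r_0}=\frac{3Ms}{r_0}\big[v(r_0/s)-\gamma\big].
\ee
Equating the two integrals \eqref{alpha} and applying the mean value theorem to $(1-\xi)^{-1/2}$ gives
\be\label{mean}
\gamma=\frac{\int_0^1\omega\,\langle s\,v(r_0/s)\rangle_x\,d\nu}{\int_0^1\omega\,\langle s\rangle_x\,d\nu},\qquad d\nu=\frac{dx}{\sqrt{1-x^2}} .
\ee
Here $\omega=(1-\xi)^{-3/2}$, and $\xi(x)$ lies between $\langle q(r_0/s)\rangle_x$ and $\langle3Ms/\bar r_0\rangle_x$.

In particular $\gamma>0$, so \eqref{far} applies along the whole ray, and both $v$ and $\gamma$ lie in $(0,53\epsilon)$. Also $0<\xi<1.6y$, so $1\le\omega\le(1-2.4y)^{-1}$. An integration by parts gives
\be
\int_0^1\langle s^k\rangle_x\,d\nu=2\int_0^{\pi/2}\sin^{k+2}\phi\,d\phi,
\ee
which is $4/3$ for $k=1$ and $35\pi/128$ for $k=6$. With $C=315\pi/32$, Eqs.~\eqref{far} and \eqref{mean} now yield
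\be\label{gam}
(1-2.4y)(1-3y)\le\frac{\gamma(1+\gamma)^5}{C\epsilon}\le\frac{1+y}{1-2.4y}.
\ee

It remains to pass from $r_0$ to $J=r_0/\sqrt{f(r_0)}$. Since $1-f(r_0)=\langle q(r_0/s)\rangle_0$, Eq.~\eqref{dq} shows that $f(r_0)$ and $\bar f(\bar r_0)$ differ by less than $53y\epsilon/(1+\gamma)$. Both exceed $0.9$ by \eqref{flow}. Hence
\be\label{conv}
\left|J/\bar J-1-\gamma\right|<Cy\epsilon .
\ee
Finally, $1\le(\bar J/\bar r_0)^5\le(1-y)^{-5/2}$, and $(1+\gamma)^{-5}>1-y/10$ by \eqref{small}.

Combining these with \eqref{gam} and \eqref{conv}, we find that the ratio of $J-\bar J$ to $C\lambda M/\bar J^4$ lies between $1-6.5y$ and
\be
\left[\frac{1+y}{1-2.4y}+y\right](1-y)^{-5/2}.
\ee
This function is convex, equals 1 at $y=0$, and is less than $2.1$ at $y=1/10$. Therefore, \emph{at equal deflection angle and for $\bar r_0\ge10r_w$,}
\be\label{sharp}
J-\bar J=\frac{315\pi}{32}\frac{\lambda M}{\bar J^4}\,(1+\vartheta),\qquad|\vartheta|\le\frac{11r_w}{\bar r_0}.
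\ee

The leading term corresponds to an extra deflection $315\pi\lambda M^2/8J^6$, the falloff known from perturbation theory~\cite{Niz}. The new content of \eqref{sharp} is the error bound, which holds for the exact solution at any value of $\lambda/M^4$.

The term $\lambda^{1/4}$ in $r_w$ cannot be dropped. Fix $\lambda$ and $\bar J<\sqrt2\lambda^{1/4}$, and let $M\to0$. Both $M/\bar J$ and $\lambda M/\bar J^5$ tend to zero, and so does the perturbative shift. Yet by \eqref{floor} the true shift stays above $\sqrt2\lambda^{1/4}-\bar J$.

\section{Lensing by supermassive black holes}
\label{sec:smbh}

We now evaluate these bounds for the lenses of~\cite{PM}, with the same data. For Sgr A* the mass is $M=5.94\times10^9$~m and the distance is $D_d=2.43\times10^{20}$~m. The coupling is $\lambda=2.19\times10^{35}\,{\rm m}^4$, the Solar System limit of~\cite{HPM}, so $\lambda^{1/4}=6.84\times10^8$~m. As in~\cite{PM}, the angular position $\theta$ of an image is defined by $J=D_d\sin|\theta|$. The source is at angular position $\beta$, as far behind the lens as the observer is in front of it, so $\tan\delta=2\tan\beta$.

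The images listed in Table~\ref{tab} have $y<10^{-4}$. For them \eqref{weakup} gives, with angles in radians,
\be\label{ang}
0<|\theta|-|\bar\theta|<\frac{49\lambda M}{D_d^5\,\bar\theta^4}.
\ee
Every reported shift is negative, and its magnitude exceeds this bound by a factor of more than $10^{22}$.

\begin{table}
\caption{{\bf Shifts of primary (p) and secondary (s) images in ECG}: The GR positions and reported values of $|\theta|-|\bar\theta|$ are from Tables I and VII of~\cite{PM}. The last column is the right-hand side of \eqref{ang}, rounded up. All angles are in {\em arcseconds}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Lens & $\beta$ & $|\bar\theta|$ & Reported & Upper bound\\
\hline
Sgr A* (ring) & 0 & 1.443 & $-4.0\times10^{-4}$ & $7\times10^{-30}$\\
Sgr A* (p) & 1 & 2.027 & $-4.8\times10^{-4}$ & $2\times10^{-30}$\\
Sgr A* (s) & 1 & 1.027 & $-2.9\times10^{-4}$ & $3\times10^{-29}$\\
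Sgr A* (p) & 4 & 4.466 & $-5.8\times10^{-4}$ & $8\times10^{-32}$\\
Sgr A* (s) & 4 & 0.466 & $-5.3\times10^{-5}$ & $6\times10^{-28}$\\
M87 (p) & 1 & 1.823 & $-3.7\times10^{-4}$ & $1\times10^{-43}$\\
NGC 4382 (p) & 1 & 1.003 & $-5.7\times10^{-4}$ & $2\times10^{-45}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The time delays disagree in the same way. For Sgr A* with $\beta=1$ arcsecond, Ref.~\cite{PM} finds the delay between the secondary and primary images to be $0.04$~s shorter than in GR. Here $\Phi_2-\Phi_1=1.94\times10^{-5}$, and $J-\bar J<3\times10^{-14}$~m throughout this range. By \eqref{tdint} the delay is longer than in GR, by less than $2\times10^{-27}$~s.

We have not located the error in the numerical work. We note, however, that the shifts reported for fourteen black holes all lie between $0.37$ and $0.57$ milliarcseconds, while $\lambda/M^4$ varies over twelve orders of magnitude. This suggests a numerical offset unrelated to the coupling.

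Choosing a different source cannot restore the effect. For Sgr A* we have $B=1.31\times10^6$~m, so no image of any order moves by more than $1.2$ nanoarcseconds. The outward shift of about $0.2$ nanoarcseconds found in~\cite{PM} for the relativistic images is consistent with this.

The quartic theory of~\cite{KM} is Eq.~\eqref{feq} with $\lambda_3=0$ and $\lambda_4=12K/5$, and the coupling used there for Sgr A* is $K=0.221M^6$. This gives $B<0.2M$. Every image then moves outward, by at most about one microarcsecond, which excludes the reported inward shifts of several hundred microarcseconds. Equation \eqref{td} also excludes the reported drop, from $10.8$ to $7.2$ minutes, in the delay between the first two relativistic images.

Finally, the first entry in \eqref{main} applies to a black hole of any mass. At the Solar System limit it equals $4.1\times10^9$~m, which subtends a milliarcsecond only at distances below $28$~pc. At that coupling the largest effects would occur for nearby stellar black holes. For a nonrotating lens with the mass and distance of Gaia BH1, $9.6M_\odot$ and $480$~pc~\cite{Gaia}, no image moves by more than $58$ microarcseconds. By \eqref{floor}, however, the angular radius of the shadow would exceed $13$ microarcseconds, against about one nanoarcsecond in GR.

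\section{Concluding remarks}
\label{sec:con}

The lensing properties of ECG black holes can be bounded directly from the field equation. At every positive coupling the images move outward and the delays between them grow. The largest change in impact parameter lies between $1/36$ and $6$ times $\min(\lambda^{1/4},\lambda/M^3)$. Analogous bounds hold at every order in the curvature for nonnegative couplings.

Far from the black hole the shift in ECG falls as $\lambda M/J^4$. The primary and secondary images studied in~\cite{PM} therefore cannot test the theory. An appreciable fractional shift requires rays that pass at a distance of order $\max(M,\lambda^{1/4})$, and a lens with $M\lesssim\lambda^{1/4}$. Conversely, by \eqref{shadow}, a measurement of the mass and shadow radius of a nonrotating black hole gives the limit $\lambda<J_c^3(J_c-3\sqrt3M)/4$ with no assumption that $\lambda$ is small.

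Our results concern null geodesics of the static, single-function solutions and are independent of their stability. These solutions have been argued to be unstable when the cubic term is unsuppressed~\cite{DFT}, though not within the regime of effective field theory~\cite{BCH}; this caveat applies to the stellar mass example. We have not bounded the magnification of a point source, nor found the best numerical constants in \eqref{opt}. It would also be interesting to know whether a bound like \eqref{thm} survives rotation.

\end{document}
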